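# Distribution algebras over strongly noetherian Tate rings

Claude

*Autonomous unpublished manuscript*

**Introduction**

Let $G$ be a compact $p$-adic Lie group. The theory of admissible locally analytic representations rests on the theorem of Schneider and Teitelbaum ([ST] Thm. 5.1) that the distribution algebra $D(G,K)$ is Fréchet-Stein, that is, a projective limit of noetherian Banach algebras along flat maps. There $K$ is a complete discretely valued extension of $\mathbb Q_p$. This paper asks for which coefficient rings their theorem remains true.

Emerton ([Eme] §5.3) gave a second proof, which also admits rigid analytic parameters over such a field. Ardakov [Ard] dispensed with the discreteness of the valuation by means of results of Raynaud and Gruson. Bode [Bod] treated the Banach completions over non-discretely valued fields through almost mathematics.

Meanwhile coefficient rings in which $p$ is not invertible have entered the subject, first in the construction of extended eigenvarieties ([JN], [Gul]). Porat [Por] adapts the graded techniques of [ST] to rings which are residually of finite type and satisfy a slope condition, but leaves admissibility aside. Hauck [Hau] defines locally analytic representations over any Tate ring in which $p$ is topologically nilpotent.

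For every such Tate ring $R$ the algebra $D(G,R)$ is a projective limit of Banach algebras $D_r(G,R)$, defined by the same formulas as in [ST]. Our main result (Thm. 6.3) is that, *if $R$ is strongly noetherian, then the $D_r(G,R)$ of rational radius are noetherian and the maps between them are flat, so that $D(G,R)$ is Fréchet-Stein.* Nothing is assumed about the characteristic of $R$, a ground field, or a ring of definition. The theorem covers affinoid algebras over all complete nonarchimedean fields of residue characteristic $p$, including fields of characteristic $p$. It also covers the rings at the boundary of weight space and the rings of functions on affinoids in Fargues-Fontaine curves ([Ked]). In each case one obtains an abelian category of coadmissible modules.

The hypothesis is optimal in the following sense: *the algebras $D_r(G,R)$ are noetherian for all $G$ if and only if $R$ is strongly noetherian.* We do not decide whether, for other $R$, some different family of norms could give a Fréchet-Stein structure. Nor do we consider semilinear actions of $G$ on $R$.

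The earlier proofs lift finiteness properties from the reduction of a lattice. The reduction of a strongly noetherian ring has no evident finiteness property, so we argue differently. We prove that every deformation of $R\langle T_1,\dots,T_d\rangle$ which is trivial modulo a topologically nilpotent unit is noetherian (Thm. 4.2).

The proof attaches a seminorm on $R$ to a left ideal which is not finitely generated. This seminorm records where on the base finite generation fails. We then run a Gröbner basis induction over all base rings at once. The obstacle is that the leading monomial of a series is not locally constant on the base. To overcome it we restrict to a slightly smaller polydisc whose centre is a new variable. The same construction gives flatness (Thm. 5.1).

Sections 1 to 3 set up these tools, and sections 4 and 5 prove the two theorems on deformations. Section 6 applies them to $D(G,R)$. In section 7 we add that, if $R$ has a noetherian ring of definition, the method of [ST] also shows $D(G,R)$ to be faithfully flat over the Iwasawa algebra.

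**Notation:** "Noetherian" for a ring and "flat" for a ring homomorphism are meant on both sides. For $\alpha,\beta\in\mathbb N_0^d$ we put $|\alpha|=\sum\alpha_i$, and we write $\alpha\mid\beta$ if $\alpha_i\le\beta_i$ for all $i$.

**1. Preliminaries on Tate rings**

A *Tate ring* is a complete Hausdorff commutative topological ring $R$ which has a *pair of definition* $(R_0,\pi)$. This means that $R_0$ is an open subring, $\pi\in R_0$ is a unit of $R$, and the $\pi^nR_0$ form a neighbourhood basis of zero. We allow $R=0$.

We use the following standard facts (see [Wed] §6). One may enlarge $R_0$ by finitely many power-bounded elements, and one may replace $\pi$ by any topologically nilpotent unit lying in $R_0$. If $R\to S$ is a continuous homomorphism of Tate rings, then $S$ has a pair of definition $(S_0,\pi)$ such that $R_0$ maps into $S_0$.

A *Banach module* is a complete Hausdorff topological $R$-module $M$ with an open $R_0$-submodule $M_0$ such that the $\pi^nM_0$ form a neighbourhood basis of zero. It carries the *gauge norm* $\|x\|=\inf\{2^{-n}:x\in\pi^nM_0\}$. In a Banach $R$-algebra, $R$ is always central.

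The open mapping theorem holds for complete metrizable $R$-modules ([Hen]). Thus, for a continuous surjection of Banach modules, there is a constant $C$ such that every $x$ has a preimage of norm $\le C\|x\|$. Let $c_0(M)$ denote the module of families in $M$, indexed by a fixed countable set, which tend to zero. It follows that $c_0$ preserves surjections and short exact sequences of Banach modules. A special case is the module $M\langle Y\rangle$ of restricted power series.

**Lemma 1.1:** *Let $M$ be a finitely generated Banach module over a Banach $R$-algebra $A$. Every dense subset of $M$ contains a finite set of generators.*

Proof: A surjection $A^k\to M$ is open. By successive approximation it stays surjective when the images of the basis vectors are changed by sufficiently small amounts. ∎

In particular, if $A$ is noetherian then all submodules of $A^k$ are closed. Finitely generated $A$-modules then have canonical Banach topologies, for which all submodules are closed and all linear maps are continuous and strict.

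The ring $R$ is *strongly noetherian* if $R\langle T_1,\dots,T_n\rangle$ is noetherian for all $n$. In that case the following are again strongly noetherian Tate rings: $R\langle T_1,\dots,T_n\rangle$, the ring $R[z]/(z^N-\pi)$, and, for $g,h\in R$,
$$R\langle g\rangle:=R\langle Y\rangle/(Y-g),\qquad R\langle 1/h\rangle:=R\langle Y\rangle/(1-hY).$$
In $R\langle g\rangle$ the element $g$ is power-bounded. In $R\langle1/h\rangle$ the element $h$ is a unit with power-bounded inverse.

**2. The seminorm of a left ideal**

Let $A$ be a Banach $R$-algebra and $J\subseteq A$ a closed left ideal. A finite family $F=(x_1,\dots,x_k)$ in $J$ defines a map $\phi_F:A^k\to J$, $u\mapsto\sum u_ix_i$, with image $AF$. The following definition imitates the essential norm of an operator.

**Definition:** *For $a\in R$ let $\|a\|_J$ be the infimum of all $c>0$ for which there exist $F$ and $C>0$ with this property: for every $x\in J$ there is a $u$ with*
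$$\|u\|\le C\|x\|\qquad\text{and}\qquad\|ax-\phi_F(u)\|\le c\|x\|.$$

Taking $F$ empty gives $\|a\|_J\le\|a\|$. Joining two families gives $\|a+b\|_J\le\max(\|a\|_J,\|b\|_J)$. If $bx=\phi_F(u)+x'$ and $ax'=\phi_{F'}(u')+x''$, then $abx=\phi_F(au)+\phi_{F'}(u')+x''$. Hence $\|ab\|_J\le\|a\|_J\|b\|_J$.

As usual (compare [BGR] 1.3.2), the spectral seminorm
$$\rho_J(a):=\lim_n\|a^n\|_J^{1/n}$$
is then ultrametric and submultiplicative as well. It is $\le1$ on power-bounded elements and $<1$ on topologically nilpotent ones.

For $E\in R[Y]$ we say that $J$ is *finite modulo $E$* if $J\langle Y\rangle=A\langle Y\rangle F+E\cdot J\langle Y\rangle$ for some finite family $F$ in $J$.

**Lemma 2.1:** *Suppose that $J$ is not finitely generated, and let $a,g,h\in R$.*

*i. If $J=AF+aJ$ for some finite $F$, then $\rho_J(a)>0$.*

*ii. If $J$ is finite modulo $Y-g$, then $\rho_J(g)\ge1$.*

*iii. If $J$ is finite modulo $1-hY$, then $\rho_J(h)\le1$.*

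Proof: We have $\|1\|_J\ge1$, since otherwise successive approximation would make some $\phi_F$ surjective.

i. By the open mapping theorem each $x\in J$ equals $\phi_F(u)+ay$ with $y\in J$ and $\|u\|,\|y\|\le C\|x\|$. Iterating, we get $x=\phi_F(u')+a^ny'$ with $\|y'\|\le C^n\|x\|$ and $\|u'\|\le C_n\|x\|$, where $C_n$ does not depend on $x$. Hence $1\le\|1\|_J\le C^n\|a^n\|_J$.

For the other two parts let $E$ be the polynomial in question. By the open mapping theorem we can write any $x\in J$ as
$$x=\sum_m\phi_F(u_m)Y^m+E\sum_my_mY^m,\qquad y_m\in J,\quad\|u_m\|,\|y_m\|\le C\|x\|.$$

ii. Comparing coefficients gives $x=\phi_F(\sum_{m<n}g^mu_m)-g^ny_{n-1}$. Hence $1\le\|1\|_J\le C\|g^n\|_J$ for all $n\ge1$.

iii. Comparing coefficients gives $h^nx=\phi_F(\sum_{m\le n}h^{n-m}u_m)+y_n$. Hence $\|h^n\|_J\le C$ for all $n$. ∎

We call a finite family $\mathbf f$ in $A$ *good* if every left ideal containing $\mathbf f$ is finitely generated. We call a left ideal *critical* if it is maximal among the left ideals which are not finitely generated. By Zorn's lemma, a family which is not good lies in a critical left ideal. The next argument goes back to Cohen [Coh].

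**Lemma 2.2:** *A critical left ideal $J$ is closed. If $a\in R$ and $aA\not\subseteq J$, then $a$ acts injectively on $A/J$, and $J=AF+aJ$ for some finite $F$.*

Proof: If $J$ were not closed, its closure would be finitely generated, and hence equal to $J$ by Lemma 1.1.

The left ideal $J+aA$ is finitely generated, so it equals $AF+aA$ with $F$ a finite family in $J$. Then $J=AF+aJ'$, where $J'=\{x:ax\in J\}\supseteq J$. So $J'$ cannot be finitely generated, and therefore $J'=J$. ∎

**3. Deformed Tate algebras**

In sections 3 to 5 all Tate rings are strongly noetherian, and $d\ge1$ is fixed.

**Definition:** *A deformed Tate algebra over $R$ is a Banach $R$-algebra $A$ with elements $T_1,\dots,T_d$ such that:*

*(i) the map $R\langle T_1,\dots,T_d\rangle\to A$ which reads each monomial as the ordered product $T^\alpha=T_1^{\alpha_1}\cdots T_d^{\alpha_d}$ is an isomorphism of Banach modules;*

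*(ii) for some pair of definition $(R_0,\pi)$ we have $T^\alpha T^\beta\in T^{\alpha+\beta}+\pi A_0$ for all $\alpha,\beta$, where $A_0$ consists of the series with coefficients in $R_0$.*

We identify elements of $A$ with power series by (i). A pair as in (ii) is called *adapted*. For such a pair $A_0$ is a subring, and $A_0/\pi A_0$ is the commutative polynomial ring $(R_0/\pi R_0)[T]$. A pair stays adapted if $R_0$ is enlarged. The opposite algebra of $A$ is a deformed Tate algebra in the variables $T_d,\dots,T_1$.

For a continuous homomorphism $R\to S$, the structure constants of $A$ define a deformed Tate algebra $A_S$ over $S$. We say that $\mathbf f$ is *good over $S$* if its image in $A_S$ is good.

Ideals $\mathfrak a\subseteq R$ are closed and finitely generated. Applying $c_0$ to a surjection $R^n\to\mathfrak a$ shows that $\mathfrak aA$ consists of all series with coefficients in $\mathfrak a$. Thus $\mathfrak aA$ is closed and $A_{R/\mathfrak a}=A/\mathfrak aA$. In particular $A_S=A\langle Y\rangle/E\cdot A\langle Y\rangle$ for $S=R\langle Y\rangle/(E)$.

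**Lemma 3.1:** *Let $J$ be a closed left ideal which contains $\mathbf f$ and is not finitely generated.*

*i. If $\mathbf f$ is good over $R\langle1/h\rangle$, then $\rho_J(h)\le1$.*

*ii. If $\mathbf f$ is good over $R\langle g\rangle$ and $J$ is critical, then $J$ is finite modulo $Y-g$.*

Proof: Put $E=1-hY$ in case i and $E=Y-g$ in case ii. Looking at the lowest coefficient of a series, we see that $E$ acts injectively on $(A/J)\langle Y\rangle$. In case ii this uses that $g$ is zero or injective on $A/J$ (Lemma 2.2). Hence
$$E\cdot J\langle Y\rangle=J\langle Y\rangle\cap E\cdot A\langle Y\rangle.$$
So $J\langle Y\rangle/E\cdot J\langle Y\rangle$ is a Banach module. It is isomorphic to a left ideal of $A\langle Y\rangle/E\cdot A\langle Y\rangle$ containing $\mathbf f$, and is therefore finitely generated. By Lemma 1.1 the generators can be taken in $J[Y]$, and hence in $J$. Thus $J$ is finite modulo $E$. In case i we conclude by Lemma 2.1.iii. ∎

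**Corollary 3.2:** *Let $g\in R$ and $h=g/\pi$. If $\mathbf f$ is good over $R\langle g\rangle$ and over $R\langle1/h\rangle$, then $\mathbf f$ is good.*

Proof: A critical $J$ containing $\mathbf f$ would satisfy $1\le\rho_J(g)\le\rho_J(\pi)\rho_J(h)<1$. ∎

Next we shrink the polydisc. Let $(R_0,\pi)$ be adapted. Let $\sigma,s_1,\dots,s_d\in R_0$ be units of $R$, with $\sigma$ topologically nilpotent, such that
$$\pi\in\sigma s_is_jR_0\qquad\text{for all }i,j.\tag{1}$$

**Lemma 3.3:** *The Banach module $R\langle X_1,\dots,X_d\rangle$ has a unique structure of a deformed Tate algebra $A(s)$ for which*
$$A\to A(s),\qquad f(T)\mapsto f(s_1X_1,\dots,s_dX_d),$$
*is a ring homomorphism. The pair $(R_0,\sigma)$ is adapted to $A(s)$.*

Proof: Let $\mathcal L\supseteq A_0$ be the set of all $\sum a_\alpha T^\alpha\in A$ with $a_\alpha s^\alpha\in R_0$ for every $\alpha$. We claim that every word $w$ in the $T_i$ of multidegree $\gamma$ satisfies
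$$w-T^\gamma\in\sigma s^\gamma\mathcal L+\pi^nA_0\qquad\text{for all }n\ge0.$$
This is clear for $n=0$. Assume it for $n$.

Reordering the letters writes $w-T^\gamma$ as a finite sum of terms $w'[T_i,T_j]w''$. Since $[T_i,T_j]\in\pi A_0$, each term is a convergent sum $\pi\sum_\delta c_\delta w_\delta$, with $c_\delta\in R_0$ and $w_\delta$ a word of multidegree $\gamma'=\gamma-e_i-e_j+\delta$. By induction $w_\delta\in s^{\gamma'}\mathcal L+\pi^nA_0$, and by (1) we have $\pi s^{\gamma'}\in\sigma s^\gamma R_0$. The subgroup $\sigma s^\gamma\mathcal L+\pi^{n+1}A_0$ is open, hence closed. The claim for $n+1$ follows.

Taking $n$ large gives $w-T^\gamma\in\sigma s^\gamma\mathcal L$. For $X_i=T_i/s_i$ this yields $X^\alpha X^\beta\in X^{\alpha+\beta}+\sigma\mathcal L$. So the product of $A$ extends continuously to $R\langle X\rangle$ and has the stated properties. The extension is unique because $A$ is dense. ∎

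We can also move the centre. For $t\in R_0^d$, the elements $T_i-t_i$ again make $A$ a deformed Tate algebra, with the same $A_0$ and the same adapted pair. An ordered product of polynomials in the single variables $T_i$ is computed as in the commutative case. So the change of coordinates acts on power series by the usual substitution.

We apply this to the universal centre. Put $R^\sharp=R\langle t_1,\dots,t_d\rangle$ and $R_0^\sharp=R_0\langle t_1,\dots,t_d\rangle$. Give $A_{R^\sharp}$ the coordinates $T_i-t_i$ and apply Lemma 3.3. We obtain a deformed Tate algebra $A^\sharp$ over $R^\sharp$ in variables $X_1,\dots,X_d$, with adapted pair $(R_0^\sharp,\sigma)$, and a ring homomorphism
$$\iota:A\to A^\sharp,\qquad f(T)\mapsto f(t+sX).$$
It maps $A_0$ into $A_0^\sharp$.

**Lemma 3.4:** *The map $c_0(A)\to A^\sharp$, $(x_\alpha)_{\alpha\in\mathbb N_0^d}\mapsto\sum X^\alpha\iota(x_\alpha)$, is a topological isomorphism of right $A$-modules.*

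Proof: The map sends $c_0(A_0)$ to $A_0^\sharp$. Both modules are $\sigma$-adically complete and $\sigma$-torsionfree. Modulo $\sigma$ the map becomes $(R_0/\sigma R_0)[T,X]\to(R_0/\sigma R_0)[t,X]$, $T\mapsto t+sX$, which is bijective. ∎

For a closed left ideal $J\subseteq A$ let $J^\sharp\subseteq A^\sharp$ be the image of $c_0(J)$. It is the closure of $A^\sharp\iota(J)$, and hence a closed left ideal.

**Lemma 3.5:** *i. If $J^\sharp$ is finitely generated, then so is $J$.*

*ii. If $J$ is finite modulo $E\in R[Y]$, then so is $J^\sharp$.*

Proof: i. By Lemma 1.1 we have $J^\sharp=A^\sharp\iota(F)$ for a finite family $F$ in $J$. Comparing components at $\alpha=0$ gives $J=AF$.

ii. Apply $c_0$ to the surjection $(\phi_F,E):A\langle Y\rangle^k\oplus J\langle Y\rangle\to J\langle Y\rangle$. ∎

**4. The noetherian property**

Let $\prec$ be the order on $\mathbb N_0^d$ which compares first the total degree and then the entries lexicographically. A sequence $\nu=(\nu_1,\dots,\nu_k)$ in $\mathbb N_0^d$, with $k\ge0$, is called *reduced* if $\nu_i\nmid\nu_j$ for all $i<j$. By Dickson's lemma no infinite sequence has this property. For a reduced $\nu$ put
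$$\Sigma_i:=\{\alpha\preceq\nu_i:\ \nu_j\nmid\alpha\text{ for all }j<i\}.$$
This is a finite set with largest element $\nu_i$, and it is closed under passage to divisors. For $P\in R[T]$ let $c(P)$ be the $R_0$-module generated by the coefficients of $P$.

**Definition:** *A system of type $\nu$ consists of a deformed Tate algebra $A$ over some strongly noetherian $R$, an adapted pair $(R_0,\pi)$, a family $\mathbf f=(f_1,\dots,f_k)$ in $A$, and polynomials $P_i=\sum_{\alpha\in\Sigma_i}a_{i,\alpha}T^\alpha$. We require, for each $i$, that the coefficients of $P_i$ generate the unit ideal of $R$ and that*
$$f_i-P_i\in\pi\,c(P_i)A_0.$$

A system remains one of the same type under base change, under enlarging $R_0$, and under multiplying both $f_i$ and $P_i$ by a unit of $R$. Let $Q(\nu)$ be the assertion that $\mathbf f$ is good for every system of type $\nu$. Our aim is $Q(\emptyset)$.

**Proposition 4.1:** *Let $\nu=(\nu_1,\dots,\nu_k)$ be reduced. Suppose that $Q$ holds*

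*(a) for all reduced sequences $(\nu_1,\dots,\nu_k,\mu)$, and*

*(b) for all reduced sequences $(\nu_1,\dots,\nu_{i-1},\mu)$ with $i\le k$ and $\mu\prec\nu_i$.*

*Then $Q(\nu)$ holds.*

Proof: Consider a system of type $\nu$. In each step we may assume $R\ne0$.

*Step 1: If $a_{i,\nu_i}\in\pi c(P_i)$ for some $i$, then $\mathbf f$ is good.*

Put $P_i'=P_i-a_{i,\nu_i}T^{\nu_i}$. Then $c(P_i)=c(P_i')+\pi c(P_i)$. Since $\pi$ lies in the Jacobson radical of $R_0$, Nakayama's lemma gives $c(P_i')=c(P_i)$. In particular $\Sigma_i\setminus\{\nu_i\}$ is nonempty; let $\mu$ be its largest element. Then $f_1,\dots,f_i$ and $P_1,\dots,P_{i-1},P_i'$ form a system of type $(\nu_1,\dots,\nu_{i-1},\mu)$. By (b) the family $(f_1,\dots,f_i)$ is good, and hence so is $\mathbf f$.

*Step 2: If all $a_{i,\nu_i}=1$ and all $a_{i,\alpha}$ are power-bounded, then $\mathbf f$ is good.*

After enlarging $R_0$ we have $c(P_i)=R_0$. Then $f_i$ lies in $A_0$, and its reduction modulo $\pi$ is monic with leading monomial $T^{\nu_i}$. Let $\Delta$ be the set of exponents divisible by no $\nu_i$, and let $W\subseteq A$ consist of the series supported on $\Delta$. Division with remainder in $(R_0/\pi R_0)[T]$, followed by $\pi$-adic approximation, gives
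$$A=A\mathbf f+W.$$

Suppose that $\mathbf f$ lies in a critical left ideal $J$, and put $\mathfrak a=\{a\in R:aA\subseteq J\}$. The left ideal $A\mathbf f+\mathfrak aA\subseteq J$ is finitely generated, so it differs from $J$. Hence there is an $f_{k+1}\in J\cap W$ outside $\mathfrak aA$. It has a coefficient $a\notin\mathfrak a$. Lemmas 2.2 and 2.1.i give $\rho_J(a)>0$.

Now let $n\ge0$, $h=\pi^{-n}a$ and $S=R\langle1/h\rangle$. Since $a$ is a unit in $S$, only finitely many coefficients of $f_{k+1}$ lie outside $\pi aS_0$. Let $\mu\in\Delta$ be the largest among their exponents and the exponent of $a$. Let $P_{k+1}$ be the sum of the terms of $f_{k+1}$ with exponent $\preceq\mu$. This extends our system, over $S$, to one of type $(\nu_1,\dots,\nu_k,\mu)$.

By (a) and Lemma 3.1.i we get $\rho_J(\pi^{-n}a)\le1$. Thus $\rho_J(a)\le\rho_J(\pi)^n$ for all $n$. So $\rho_J(a)=0$, a contradiction.

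*Step 3: If all $a_{i,\nu_i}=1$, then $\mathbf f$ is good.*

We use induction on the number $m$ of pairs $(i,\alpha)$ for which $a_{i,\alpha}$ is not power-bounded. The case $m=0$ is Step 2.

Choose positive integers $w_1,\dots,w_d$ such that $w\cdot\beta<w\cdot\nu_i$ for all $i$ and all $\beta\in\Sigma_i\setminus\{\nu_i\}$. For instance $w_l=B^d+B^{d-l}$ works for large $B$. Choose an integer $N$ larger than all $2w\cdot\nu_i$ and all $4w_l$.

Base change to $R[\sigma]/(\sigma^N-\pi)$ does not increase $m$. It replaces $A$ by $\bigoplus_{n<N}\sigma^nA$, so goodness descends along it. We may therefore assume that $\pi=\sigma^N$ with $\sigma\in R_0$, and that still $m>0$. Put $s_l=\sigma^{2w_l}$. Then (1) holds, and
$$\pi\in\sigma s^{\nu_i}R_0,\qquad s^{\nu_i}\in\sigma^2s^\beta R_0\quad\text{for }\beta\in\Sigma_i\setminus\{\nu_i\}.\tag{2}$$

Form $A^\sharp$. Since $\Sigma_i$ is closed under divisors, Taylor expansion gives
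$$P_i^\sharp:=P_i(t+sX)=\sum_{\beta\in\Sigma_i}D_{i,\beta}\,s^\beta X^\beta$$
with $D_{i,\beta}\in R[t]$ and $D_{i,\nu_i}=1$. The inverse translation gives
$$a_{i,\alpha}=\sum_{\beta\in\Sigma_i,\ \alpha\mid\beta}\binom\beta\alpha(-t)^{\beta-\alpha}D_{i,\beta}.\tag{3}$$
By (2) and (3) we have $s^{\nu_i}c(P_i)\subseteq c(P_i^\sharp)$. Hence
$$\iota(f_i)-P_i^\sharp\in\pi c(P_i)A_0^\sharp\subseteq\sigma c(P_i^\sharp)A_0^\sharp.$$
So $\iota(\mathbf f)$ and the $P_i^\sharp$ form a system of type $\nu$ for the pair $(R_0^\sharp,\sigma)$.

Suppose that $\mathbf f$ lies in a critical left ideal $J$. Then $J^\sharp$ contains $\iota(\mathbf f)$, and it is not finitely generated by Lemma 3.5.i. We claim that
$$\rho_{J^\sharp}(D_{i,\beta})<1\qquad\text{for all }i\text{ and all }\beta\in\Sigma_i\setminus\{\nu_i\}.\tag{4}$$
To see this put $h=D_{i,\beta}/\sigma$ and $S=R^\sharp\langle1/h\rangle$, and choose $S_0$ containing $1/h$. Then $\sigma\in D_{i,\beta}S_0$. Over $S$ the leading coefficient of $P_i^\sharp$ therefore satisfies
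$$s^{\nu_i}\in\sigma^2s^\beta S_0\subseteq\sigma D_{i,\beta}s^\beta S_0\subseteq\sigma c(P_i^\sharp).$$
By Step 1 the family $\iota(\mathbf f)$ is good over $S$. Lemma 3.1.i gives $\rho_{J^\sharp}(h)\le1$, and (4) follows.

Now let $g=a_{i,\alpha}$ be a coefficient which is not power-bounded. In (3), separate the term $\beta=\nu_i$, if it occurs, from the others. By (4) this gives
$$g=g_1+g_2,\qquad g_1\in R_0^\sharp,\qquad\rho_{J^\sharp}(g_2)<1.$$
On the other hand, $\mathbf f$ is good over $R\langle g\rangle$ by the induction on $m$. By Lemmas 3.1.ii and 3.5.ii, $J^\sharp$ is finite modulo $Y-g$. The substitution $Y\mapsto Y+g_1$ is an automorphism of $A^\sharp\langle Y\rangle$ which preserves $J^\sharp\langle Y\rangle$. So $J^\sharp$ is also finite modulo $Y-g_2$. Lemma 2.1.ii gives $\rho_{J^\sharp}(g_2)\ge1$, a contradiction.

*Step 4: The general case.*

We use induction on the number of $i$ with $a_{i,\nu_i}\ne1$, starting from Step 3. Fix such an $i$. Choose $n$ with $\pi^n\in c(P_i)$, and put $g=a_{i,\nu_i}/\pi^{n+1}$ and $h=g/\pi$.

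Over $R\langle g\rangle$, with a ring of definition containing $g$, we have $a_{i,\nu_i}\in\pi c(P_i)$. So $\mathbf f$ is good there by Step 1. Over $R\langle1/h\rangle$ we can divide $f_i$ and $P_i$ by the unit $a_{i,\nu_i}$. So $\mathbf f$ is good there by induction. Cor. 3.2 finishes the proof. ∎

**Theorem 4.2:** *Every deformed Tate algebra over a strongly noetherian Tate ring is noetherian.*

Proof: By passage to opposite algebras it suffices to prove $Q(\emptyset)$. Call a reduced sequence *bad* if it is an initial segment, not necessarily proper, of a reduced sequence for which $Q$ fails. Suppose that the empty sequence is bad. We choose $\nu_1,\nu_2,\dots$ successively, taking for $\nu_k$ the $\prec$-least element such that $(\nu_1,\dots,\nu_k)$ is bad.

We check that this process never stops. Let $\nu=(\nu_1,\dots,\nu_k)$ be already chosen. If $Q(\nu)$ holds, then $\nu$ has a bad extension of length $k+1$ by definition. If $Q(\nu)$ fails, note that condition (b) of Prop. 4.1 holds by the minimality of the $\nu_i$. So condition (a) fails, and again $\nu$ has a bad extension of length $k+1$.

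We obtain an infinite reduced sequence, contradicting Dickson's lemma. ∎

**5. Flatness**

**Theorem 5.1:** *Let $A$ be a deformed Tate algebra over a strongly noetherian Tate ring, and assume (1). Then $A\to A(s)$ is flat.*

Proof: By symmetry it suffices to consider $A(s)$ as a right $A$-module. For $0\le i\le d$ put $B_i=A^\sharp/(t_1,\dots,t_i)A^\sharp$. This is a deformed Tate algebra over $R\langle t_{i+1},\dots,t_d\rangle$, hence noetherian by Thm. 4.2. Moreover $B_d=A(s)$. We show by induction on $i$ that $B_i$ is a flat right $A$-module.

Since $A$ is noetherian, every left ideal $J\subseteq A$ is closed and finitely presented. Applying $c_0$ to a presentation, we see from Lemma 3.4 that $A^\sharp\otimes_AJ=c_0(J)$. This injects into $A^\sharp$. So $B_0$ is flat.

Suppose that $B_{i-1}$ is flat. Let $M$ be a finitely generated left $A$-module and put $N=B_{i-1}\otimes_AM$. The element $t_i$ is a central non-zero-divisor in $B_{i-1}$. Hence $\mathrm{Tor}_1^A(B_i,M)$ is the kernel $N[t_i]$ of $t_i$ on $N$.

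For $c\in R_0$ consider the automorphism of $A_{R^\sharp}=A\langle t\rangle$ which sends $t_i$ to $t_i-s_ic$ and fixes $A$ and the other $t_j$. On power series in $t$ and $X$ it is the substitution $t_i\mapsto t_i-s_ic$, $X_i\mapsto X_i+c$. This substitution preserves $R_0\langle t,X\rangle$. So the automorphism extends to $A^\sharp$, and it induces an automorphism $\tau_c$ of $B_{i-1}$ which fixes the image of $A$. The bijection $\tau_c\otimes1$ of $N$ maps $N[t_i]$ onto $N[t_i-s_ic]$.

The elements $s_i\pi^n$, for $n\ge1$, have pairwise invertible differences. Hence the sum of the submodules $N[t_i-s_i\pi^n]$ is direct. Since $N$ is a noetherian $B_{i-1}$-module, one of them is zero. Therefore $N[t_i]=0$, and $B_i$ is flat. ∎

**6. Distribution algebras of compact Lie groups**

Let $R\ne0$ be any Tate ring with a continuous homomorphism $\mathbb Z_p\to R$, and let $(R_0,\varpi)$ be a pair of definition. We fix a submultiplicative ultrametric norm $|\ |$ which defines the topology of $R$ and satisfies
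$$|1|=1,\qquad|\varpi a|=|\varpi||a|\ \text{ for all }a,\qquad|p|<1.$$
Such a norm exists. Indeed, if $p^m\in\varpi R_0$, then $p/z$ is power-bounded in $R[z]/(z^m-\varpi)$. One can restrict to $R$ the gauge norm of a pair $(R_0',z)$ with $p/z\in R_0'$. A real number $r$ is called a *rational radius* if $|p|<r<1$ and $r\in|\varpi|^{\mathbb Q}$.

Let $G$ be a compact locally $\mathbb Q_p$-analytic group of dimension $d$. Choose an open normal uniform subgroup $H$ ([DDMS] Cor. 8.34) with topological generators $h_1,\dots,h_d$. Put $b_i=h_i-1$ and $\mathbf b^\alpha=b_1^{\alpha_1}\cdots b_d^{\alpha_d}$, and let $\mathfrak m$ be the maximal ideal of $\mathbb Z_p[[H]]$. Every element of $\mathbb Z_p[[H]]$ is uniquely a series $\sum c_\alpha\mathbf b^\alpha$ with $c_\alpha\in\mathbb Z_p$. It lies in $\mathfrak m^n$ if and only if $v_p(c_\alpha)+|\alpha|\ge n$ for all $\alpha$ ([DDMS] Thms. 7.20 and 7.21).

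Following [ST] §4 and [JN] §3 we put, for $|p|<r<1$,
$$D_r(H,R):=\Big\{\sum a_\alpha\mathbf b^\alpha:\ a_\alpha\in R,\ |a_\alpha|r^{|\alpha|}\to0\Big\},\qquad\Big\|\sum a_\alpha\mathbf b^\alpha\Big\|_r:=\sup|a_\alpha|r^{|\alpha|}.$$
The image of $\mathfrak m^n$ has norm $\le r^n$. So the product of $\mathbb Z_p[[H]]$ makes $D_r(H,R)$ a Banach $R$-algebra with submultiplicative norm, on which $G$ acts isometrically by conjugation. With coset representatives $g_j$ for $H$ in $G$ we form the crossed product
$$D_r(G,R):=D_r(H,R)\otimes_{\mathbb Z_p[[H]]}\mathbb Z_p[[G]]=\bigoplus_jD_r(H,R)g_j,$$
equipped with the maximum norm. Finally we put
$$D(G,R):=\varprojlim_{r\to1}D_r(G,R).$$
For the fields considered in [ST] this is the algebra studied there.

The limit is independent of the choices. The condition defining $D(H,R)$ says that $\varpi^{\lfloor|\alpha|/n\rfloor}a_\alpha\to0$ for every $n\ge1$, which depends neither on the norm nor on $\varpi$. As for $H$, put $I=\mathfrak m\mathbb Z_p[[G]]$. Then $D_r(G,R)$ is the Hausdorff completion of $R\otimes_{\mathbb Z_p}\mathbb Z_p[[G]]$ for the largest ultrametric seminorm with $\|a\otimes\lambda\|\le|a|r^n$ for $\lambda\in I^n$. For two choices of $H$, each of the two ideals $I$ contains a power of the other. So the two families of seminorms are equivalent.

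**Lemma 6.1:** *With $\epsilon(r):=\max(r,|p|/r)<1$ we have $\|\mathbf b^\alpha\mathbf b^\beta-\mathbf b^{\alpha+\beta}\|_r\le\epsilon(r)r^{|\alpha|+|\beta|}$.*

Proof: This is the computation of [ST] Lemma 4.4. Put $q=p$ for odd $p$ and $q=4$ for $p=2$. Since $H$ is uniform, $h_i^{-1}h_j^{-1}h_ih_j=g^q$ for some $g\in H$. Hence
$$b_ib_j-b_jb_i=h_jh_i(g^q-1)\in p\mathfrak m+\mathfrak m^3,$$
and this element has norm $\le\epsilon(r)r^2$. Now reorder the factors of $\mathbf b^\alpha\mathbf b^\beta$ and use submultiplicativity. ∎

**Proposition 6.2:** *Let $R$ be strongly noetherian, and let $r'\le r$ be rational radii. Then $D_r(H,R)$ is noetherian and $D_r(H,R)\to D_{r'}(H,R)$ is flat.*

Proof: We may assume $d\ge1$. Choose $\eta<1$ in $|\varpi|^{\mathbb Q}$ which bounds the function $\epsilon$ on $[r',r]$. A composite of flat maps is flat. So, after subdividing the interval, we may assume that $(r'/r)^2>\eta$.

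Let $R'=R[z]/(z^N-\varpi)$, with the norm $|\sum_{i<N}a_iz^i|=\max|a_i||\varpi|^{i/N}$. It satisfies $|za|=|z||a|$ for all $a$. We have $D_r(H,R')=\bigoplus_{i<N}z^iD_r(H,R)$, and likewise for $r'$. So both assertions descend from $R'$ to $R$. For suitable $N$ we have
$$r=|z|^m,\qquad r'=|z|^{m+l},\qquad\eta=|z|^e$$
with integers $m,l,e\ge0$ and $e>2l$.

Let $R_0'$ be the unit ball of $R'$. By Lemma 6.1, $A=D_r(H,R')$ is a deformed Tate algebra in the variables $T_i=z^{-m}b_i$, with adapted pair $(R_0',z^e)$. Condition (1) holds for $\sigma=z$ and $s_i=z^l$, and $A(s)=D_{r'}(H,R')$. Now apply Thms. 4.2 and 5.1. ∎

As in [ST] §3, a *Fréchet-Stein algebra* over $R$ is the limit of a projective sequence of noetherian Banach $R$-algebras with flat transition maps, such that the limit has dense image in each term.

**Theorem 6.3:** *For a Tate ring $R$ over $\mathbb Z_p$ the following are equivalent:*

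*i. $R$ is strongly noetherian.*

*ii. For every compact locally $\mathbb Q_p$-analytic group $G$ and all rational radii $r'\le r$, the algebra $D_r(G,R)$ is noetherian and $D_r(G,R)\to D_{r'}(G,R)$ is flat.*

*iii. For every $d$, and $G=H=\mathbb Z_p^d$, the algebra $D_r(G,R)$ is noetherian for some rational radius $r$.*

*In particular, $D(G,R)$ is a Fréchet-Stein algebra whenever $R$ is strongly noetherian.*

Proof: Assume i. The algebra $D_r(G,R)$ is finite free over $D_r(H,R)$ on either side, hence noetherian by Prop. 6.2. For a left $D_r(G,R)$-module $M$ we have
$$D_{r'}(G,R)\otimes_{D_r(G,R)}M=D_{r'}(H,R)\otimes_{D_r(H,R)}M,$$
and similarly for right modules. So flatness also follows from Prop. 6.2. This proves ii, which trivially implies iii.

Assume iii, and choose $R'$ as above with $r\in|z|^{\mathbb Z}$. Then $R'\langle T_1,\dots,T_d\rangle\cong R'\otimes_RD_r(\mathbb Z_p^d,R)$ is noetherian. It is finite free over $R\langle T_1,\dots,T_d\rangle$, so the latter ring is noetherian too. ∎

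In [ST] §3 the ground field enters only through the open mapping theorem and the properties of canonical topologies recorded after our Lemma 1.1. The results of that section therefore apply to Fréchet-Stein algebras over $R$. A $D(G,R)$-module is called *coadmissible* if it is a limit $\varprojlim M_r$, over rational radii, of finitely generated $D_r(G,R)$-modules with $D_{r'}(G,R)\otimes_{D_r(G,R)}M_r=M_{r'}$.

**Corollary 6.4:** *Let $R$ be strongly noetherian.*

*i. The coadmissible $D(G,R)$-modules form an abelian category which contains the finitely presented modules. Finitely generated one-sided ideals of $D(G,R)$ are closed. Coadmissibility can be tested on any open subgroup of $G$.*

*ii. Suppose that $R$ is a Banach algebra over a finite extension $L$ of $\mathbb Q_p$, and that $G$ is a compact locally $L$-analytic group. Then the algebra $R\widehat\otimes_LD(G,L)$ of locally $L$-analytic distributions is Fréchet-Stein.*

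Proof: i. Combine Thm. 6.3 with [ST] Cor. 3.4, Cor. 3.5, Lemma 3.6 and Lemma 3.8. The last of these applies because $D(G,R)$ is finite free over the distribution algebra of an open subgroup.

ii. Let $G_0$ be the underlying $\mathbb Q_p$-analytic group. The quotient map $D(G_0,L)\to D(G,L)$ from the proof of [ST] Thm. 5.1 exhibits our algebra as the quotient of $R\widehat\otimes_LD(G_0,L)=D(G_0,R)$ by a closed two-sided ideal. Such a quotient of a Fréchet-Stein algebra is Fréchet-Stein by [ST] Prop. 3.7. ∎

**7. Faithful flatness over the Iwasawa algebra**

Suppose now that $R$ has a noetherian ring of definition $R_0$. Then $R$ is strongly noetherian ([Wed] Remark 6.37). For $G$ and $H$ as at the beginning of section 6, put $R[[G]]:=R_0[[G]][1/\varpi]$. The ring $R[[H]]$ consists of the series $\sum a_\alpha\mathbf b^\alpha$ with bounded coefficients.

The proof below adapts that of [ST] Thm. 4.11; compare also the graded techniques in [Por] §4.4. It uses the following facts from [ST] 1.1–1.4. Let $\Lambda\to D$ be a homomorphism of complete $\mathbb Z$-filtered rings with noetherian graded rings, and let $J\subseteq\Lambda$ be a left ideal with the induced filtration.

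- The ring $\Lambda$ is noetherian, and there are finitely many $f_i\in J$, of degrees $n_i$, with $F^nJ=\sum_iF^{n-n_i}\Lambda\cdot f_i$ for all $n$.
- If $\mathrm{gr}\,\Lambda\to\mathrm{gr}\,D$ is flat, then $\Lambda\to D$ is flat and $\mathrm{gr}(DJ)=\mathrm{gr}\,D\cdot\mathrm{gr}\,J$.

**Theorem 7.1:** *The map $R[[G]]\to D(G,R)$ is faithfully flat.*

Proof: We treat left modules, the other side being symmetric. As in Thm. 6.3 we reduce to $G=H$. After adjoining a root of $\varpi$ and enlarging $R_0$ by finitely many elements, we may assume that $p\in\varpi R_0$. We use the gauge norm of $(R_0,\varpi)$ and the radii $r=2^{-1/N}$ with $N\ge2$.

Filter $\Lambda=R_0[[H]]$ and $D_r=D_r(H,R)$ by $F^n=\{x:\|x\|_r\le r^n\}$. Both filtrations are complete. Put $k=R_0/\varpi R_0$. By Lemma 6.1,
$$\mathrm{gr}\,\Lambda=k[e,u_1,\dots,u_d],\qquad\mathrm{gr}\,D_r=k[e^{\pm1},u_1,\dots,u_d].$$
Here the symbol $e$ of $\varpi$ has degree $N$, and the symbols $u_i$ of the $b_i$ have degree $1$. So $\Lambda$ is noetherian and each $D_r$ is flat over it.

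For a left ideal $J\subseteq\Lambda$, the module $D(H,R)\otimes_\Lambda J$ is finitely presented, hence coadmissible. It therefore equals $\varprojlim D_r\otimes_\Lambda J$, which injects into $D(H,R)$. Thus $D(H,R)$ is flat over $\Lambda$, and hence over $\Lambda[1/\varpi]$.

For faithfulness, let $J\ne\Lambda$ be a left ideal such that $\Lambda/J$ is $\varpi$-torsionfree. It suffices to find one $r$ with $D_rJ\ne D_r$. The quotient filtration on $\bar\Lambda=\Lambda/\varpi\Lambda$ is independent of $N$, is complete, and has graded ring $k[u]$. Let $\bar J$ be the image of $J$, with the filtration induced from $\bar\Lambda$. Choose finitely many $f_i\in J$ whose images have degrees $n_i$ and satisfy $F^n\bar J=\sum F^{n-n_i}\bar\Lambda\cdot\bar f_i$ for all $n$.

Now take $N$ larger than all $n_i$. Then $f_i$ has degree $n_i$ in $\Lambda$, and its symbol lies in $k[u]$. Since $\Lambda/J$ is $\varpi$-torsionfree,
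$$F^nJ=\sum_iF^{n-n_i}\Lambda\cdot f_i+\varpi F^{n-N}J.$$
By induction on the degree, $\mathrm{gr}\,J=\mathfrak b[e]$, where $\mathfrak b\subseteq k[u]$ is the ideal generated by the symbols of the $f_i$. This ideal is proper, because $1+F^1\Lambda$ consists of units. Hence $\mathrm{gr}(D_rJ)=\mathfrak b[e^{\pm1}]\ne\mathrm{gr}\,D_r$. ∎
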